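\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\MG}{\mathbb{M}\Gamma}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\SC}{\mathsf{SC}^{\pm}}
\newcommand{\BR}{\textnormal{\textsc{BiReach}}}
\newcommand{\LC}{\textnormal{\textsc{LatticeCircuit}}}
\newcommand{\Acc}{\operatorname{Acc}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\pth}{\operatorname{path}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1}\ }

\begin{document}

\title{Bidirected Reachability in Stacked Counter Systems of Unbounded Height}
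\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Valence system, bidirected reachability, graph group, subgroup membership.}

\begin{abstract}
Ganardi, Majumdar and Zetzsche classified the complexity of bidirected
reachability in valence systems over stacked counter graphs, except for one
case, where they obtained only an EXPTIME upper bound. In that case the number
of simultaneous nonnegative counters is bounded but the nesting height of the
storage is not. We show that the case splits in two, according to a graph
parameter that we call the counter depth. For classes of bounded counter depth,
the problem is P-complete. For all the other classes, it is coNP-hard, and it is
polynomial-time Turing equivalent to membership in an integer lattice given by a
circuit.

As a consequence, subgroup membership in the graph groups of transitive forests
is in polynomial time even when the graph is part of the input and exponents are
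written in binary.
\end{abstract}

\maketitle

\section{Introduction}

Valence systems describe finite-state programs with storage in a uniform way;
see, e.g.,~\cite{Zet21}. The storage is specified by a graph. Looped vertices
act as integer counters, unlooped vertices act as nonnegative counters, and the
edges say which operations commute. Vector addition systems, pushdown systems,
and stacks whose entries are counter values all arise from particular graphs.

A system is \emph{bidirected} if each of its transitions comes with the opposite
transition. Reachability then tends to be much easier. It is EXPSPACE-complete
for bidirected vector addition systems~\cite{MM82}, and it takes almost linear
time for bidirected pushdown systems~\cite{CCP18}. When all vertices are looped,
it amounts to subgroup membership in a graph group (a right-angled Artin group).

Ganardi, Majumdar and Zetzsche~\cite{GMZ22} studied bidirected reachability for
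the class $\SC$ of \emph{stacked counter graphs}. These storages are obtained
from nonnegative counters by alternately building stacks and adding integer
counters; the number of alternations is the \emph{height}. For each subclass of
$\SC$ closed under induced subgraphs, they showed that the problem is complete
for logarithmic space, for linear Diophantine equations, for P, or for EXPSPACE,
with one exception. If the unlooped cliques have bounded size but the height is
unbounded, they placed the problem in EXPTIME, and it remained open whether
polynomial time suffices. This case includes the uniform subgroup membership
problem for the graph groups of transitive forests.

\emph{Our contribution.}
We answer the question for every class in the remaining case. The answer does
not depend on the total height, but on how deeply the \emph{unlooped} vertices
are nested below looped ones. We call this parameter the \emph{counter depth}.

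If the counter depth is bounded, the problem is in P. In particular, uniform
subgroup membership for transitive forests is in P. The algorithm stores only
equivalence relations on states, one for each level of the storage. It
decides whether two states should be identified by solving one system of linear
equations over $\Z$, whose unknowns are signed numbers of uses of transitions.
No number computed in one round is carried to the next. The decisive point is
that a part of the storage that is a group can be described by a single system
of polynomial size, whatever its height.

If the counter depth is unbounded, the problem is coNP-hard. A single unlooped
vertex suffices to implement one-way procedure calls at all the levels above it,
and a procedure that is called twice can square a number. More precisely, the
problem is then polynomial-time Turing equivalent to a problem $\LC$ about
integer lattices, which does not depend on the class. We do not show $\LC$ to be
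complete for a standard complexity class; it is coNP-hard and belongs to
EXPTIME.

\emph{Related research.}
The closest work is~\cite{GMZ22}. Its upper bounds already replace reachability
by linear equations, by means of bidirected grammars, and already eliminate the
nonnegative counters first. They give polynomial time for each fixed height. The
repeated identification of states goes back to Stallings' foldings~\cite{Sta83},
which Kapovich, Weidmann and Myasnikov~\cite{KWM05} extended to decide subgroup
membership for all chordal graphs. For free groups, subgroup membership is
P-complete~\cite{AM84}, and it stays in P with binary exponents~\cite{Loh21}.
Without bidirectedness, reachability over transitive forests of looped vertices
is NEXPTIME-complete~\cite{HZ19}.

Our bound on nonnegative counters adapts Rackoff's induction~\cite{Rac78} and
Leroux's treatment of small and large counters, including the use of the Steinitz
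lemma~\cite{Ler19}. The encoding of truth assignments by cyclotomic factors is
due to Plaisted~\cite{Pla77}.

\emph{Organization of the paper.}
Section~\ref{sec:def} contains the definitions and states the results.
Section~\ref{sec:upper} gives the algorithm and proves it correct, using a bound
on counter values that is established in Section~\ref{sec:box}.
Section~\ref{sec:hard} proves the lower bound.

\section{Definitions, and Main Results}\label{sec:def}

We write $[i,j]=\{i,i+1,\dots,j\}$. A \emph{lattice} is a subgroup of some
$\Z^m$.

\para{Graph monoids.}
A \emph{graph} $\Gamma$ is finite and undirected, and its vertices may carry
loops. By $N[x]$ we denote the set consisting of the vertex $x$ and its
neighbours. The monoid $\MG$ has generators $x,\bar x$ for the vertices $x$. Its
relations are $x\bar x=1$, and the commutation of $x,\bar x$ with $y,\bar y$
whenever $x$ and $y$ are adjacent, including the case of a loop $x=y$. Reversing
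a word and exchanging each $x$ with $\bar x$ induces an anti-automorphism
$z\mapsto\bar z$ of $\MG$.

A looped vertex generates $\Z$. An unlooped vertex $b$ generates the bicyclic
monoid $\B$, in which $b\bar b=1$ but $\bar b$ has no right inverse. A word over
$\B^k$ equals $1$ if and only if it leads $k$ nonnegative counters from
$\mathbf 0$ to $\mathbf 0$, with $b$ read as an increment and $\bar b$ as a
decrement.

Deleting all letters outside a set $U$ of vertices is a retraction of $\MG$ onto
the monoid of the subgraph induced by $U$. Disjoint unions of graphs yield free
products, and joins yield direct products. Each element $z\neq 1$ of a free
product is uniquely a product of \emph{syllables}, that is, of nonidentity
elements of the factors, with consecutive ones taken from different factors. We
use two consequences of this normal form.
\begin{enumerate}
\item[(F1)] A nonempty product of syllables differs from $1$.
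\item[(F2)] If $z\neq1$ has a right inverse, then its last syllable has a right
inverse in its factor (namely, the first syllable of a right inverse of $z$).
\end{enumerate}

\para{Bidirected reachability.}
A \emph{valence system} over $\Gamma$ has a finite set $Q$ of states and finitely
many transitions $p\xrightarrow{w}q$, where $w$ is a word in the generators. It
is \emph{bidirected} if $q\xrightarrow{\bar w}p$ is a transition whenever
$p\xrightarrow{w}q$ is. A \emph{run} is a path of transitions, and its
\emph{value} is the product of its labels in $\MG$. For a class $\cG$ of graphs,
the problem $\BR(\cG)$ is as follows: given $\Gamma\in\cG$, a bidirected system
over $\Gamma$, and states $s,t$, is there a run from $s$ to $t$ with value $1$?
We speak of \emph{binary exponents} if labels may also contain powers $x^m$ of
looped vertices, with $m\in\Z$ written in binary.

\para{Stacked counter graphs, width and depth.}
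\emph{Transitive forests} are the graphs built from the empty graph by taking
disjoint unions and by adding a (looped or unlooped) vertex adjacent to all the
others. The class $\SC$ consists of the transitive forests in which $N[b]$ is a
clique for every unlooped vertex $b$. A class is \emph{hereditary} if it is
closed under induced subgraphs.

\begin{defi}[\textbf{Counter width and counter depth}]
The \emph{counter width} of $\Gamma\in\SC$ is the largest size of a clique of
unlooped vertices. Its \emph{counter depth} is the maximum, over the unlooped
vertices $b$, of
\[
 \bigl|\{N[x]\mid x\text{ is a looped neighbour of }b\}\bigr|.
\]
Both are $0$ if all vertices are looped.
\end{defi}

\begin{exa}\label{exa:gamma}
Let $\Gamma_h$ consist of a clique of looped vertices $x_1,\dots,x_h$ and
pairwise nonadjacent vertices $s_1,\dots,s_h,b$. The vertex $s_i$ is adjacent
exactly to $x_1,\dots,x_i$, and the unlooped vertex $b$ is adjacent to all of
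$x_1,\dots,x_h$. There are two \emph{variants}: all the $s_i$ are looped, or all
are unlooped. Both have counter width $1$ and counter depth $h$. If we take the
first variant and put a loop on $b$, the counter depth drops to $0$, although the
height does not change.
\end{exa}

\para{Lattice circuits.}
A \emph{lattice circuit} defines lattices $R_0,R_1,\dots,R_r$. Here
$R_0=\{0\}\subseteq\Z$, and each further lattice is given by a \emph{gate}
\begin{equation}\label{eq:gate}
 R_j=\{A_0y\mid y\in\Z^m,\ A_1y\in R_{i_1},\ \dots,\ A_ly\in R_{i_l}\},
 \qquad i_1,\dots,i_l<j,
\end{equation}
where $l\geq0$ and the $A_\alpha$ are integer matrices written in unary. Gates
can express sums, intersections and linear images of earlier lattices, and
homogeneous linear equations (using $R_0$). The problem $\LC$ asks, given a
circuit and a vector $a$ in unary, whether $a\in R_r$.

\begin{thm}[\textbf{Upper bound}]\label{thm:upper}\hfill
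\begin{enumerate}
\item Instances of $\BR(\SC)$ of size $S$, counter width $k$ and counter depth
$d$ can be decided in time $S^{O(d+(k+2)!)}$, even with binary exponents.
\item If $\cG\subseteq\SC$ has bounded counter width, then $\BR(\cG)$ can be
decided in polynomial time with an oracle for $\LC$.
\end{enumerate}
\end{thm}

\begin{thm}[\textbf{Lower bound}]\label{thm:lower}
The problem $\LC$ is coNP-hard. It is polynomial-time many-one reducible to
$\BR(\cG)$ for every hereditary class $\cG\subseteq\SC$ of unbounded counter
depth.
\end{thm}

The next corollary covers, in particular, all the classes for
which~\cite{GMZ22} gives only the EXPTIME bound.

\begin{cor}[\textbf{Dichotomy for bounded counter width}]\label{cor:dich}
Let $\cG\subseteq\SC$ be hereditary, have bounded counter width, and contain a
graph that is not a clique.
\begin{enumerate}
\item If $\cG$ has bounded counter depth, then $\BR(\cG)$ is P-complete.
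\item Otherwise, $\BR(\cG)$ is coNP-hard and polynomial-time Turing equivalent
to $\LC$.
\end{enumerate}
\end{cor}
\begin{proof}
By~\cite{GMZ22}, bidirected reachability is P-hard for every single graph in
$\SC$ that is not a clique. The rest follows from Theorems~\ref{thm:upper}
and~\ref{thm:lower}.
\end{proof}

\begin{cor}[\textbf{Uniform subgroup membership}]
The following problem is P-complete, even with binary exponents: given a
transitive forest $\Gamma$ with all vertices looped and words $w,w_1,\dots,w_m$,
does $w$ belong to the subgroup of $\MG$ generated by $w_1,\dots,w_m$?
\end{cor}
\begin{proof}
Take the transitions $s\xrightarrow{w_i}s$ and $s\xrightarrow{\bar w}t$ together
with their opposites. The values of runs from $s$ to $t$ are the elements
$gw^{-1}$ with $g$ in the subgroup. Theorem~\ref{thm:upper}(1) thus applies, with
$k=d=0$. The problem is P-hard already for a free group of rank two~\cite{AM84}.
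\end{proof}

\section{Upper Bound (Proof of Theorem~\ref{thm:upper})}\label{sec:upper}

After some preparation, Section~\ref{sec:alg} presents the algorithm and proves
the theorem. The two lemmas on its correctness are proved in
Sections~\ref{sec:sound} and~\ref{sec:complete}.

\para{The storage tree.}
Fix $\Gamma\in\SC$, with counter width $k$ and counter depth $d$. By induction on
the construction of a transitive forest, the sets $N[x]$ and $N[y]$ are
comparable under inclusion whenever $x$ and $y$ are adjacent. Put two vertices in
the same \emph{node} if they have the same set $N[\cdot]$ and are both looped or
both unlooped. Place the node of $x$ \emph{above} the node of $y$ if
$N[y]\subsetneq N[x]$, or if $N[y]=N[x]$, $x$ is looped and $y$ is not.

Distinct vertices are then adjacent if and only if their nodes are equal or
comparable. Two vertices lying above a common node are adjacent, so the nodes
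above any node form a chain. Adding a root $o$ that contains no vertex, we obtain
a tree. If $b$ is unlooped, then $N[b]$ is a clique, and hence
$N[b]\subseteq N[x]$ for each neighbour $x$. The nodes of unlooped vertices are
therefore leaves. We call them \emph{counter nodes}. Each has at most $k$
vertices and at most $d$ ancestors other than $o$. All the other nodes, including
$o$, are \emph{integer nodes}.

We write $V(u)$ for the set of vertices in a node $u$, and $\pth(u)$ for the set
consisting of $u$ and its ancestors, without $o$. Let $M_u$ be the submonoid
generated by the letters of $u$ and of its descendants. For a counter node
$\ell$ we have $M_\ell=\B^{V(\ell)}$, and for an integer node $u$ we have
\[
 M_u=\Z^{V(u)}\times F_u,\qquad
 F_u=\text{the free product of the $M_w$, for the children $w$ of $u$}.
\]
For an integer node $u$, the vertices in the nodes of $\pth(u)$ generate a free
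abelian group $Z_u\subseteq\MG$, which we write additively. It commutes with
$M_u$, and $Z_o$ is trivial.

\begin{prop}[\textbf{A decrement undoes an increment}]\label{prop:undo}
If $b$ is unlooped and $z\bar b$ has a right inverse, then $z=z'b$ for some
$z'$. Hence $z\bar bb=z$.
\end{prop}
\begin{proof}
We prove this for the monoids $M_u$ containing $b$, from the leaf upwards. It is
clear for $\B^{V(\ell)}$, and it passes from $F_u$ to $\Z^{V(u)}\times F_u$. Let
$z\in F_u$, and let $M_w$ be the factor containing $b$. By (F2), $z$ has a last
syllable $z_1$ and $z_1\in M_w$, since otherwise $\bar b$ would be the last
syllable of $z\bar b$. Now $z_1\bar b$ is either $1$ or the last syllable of
$z\bar b$. It thus has a right inverse in $M_w$, and the induction hypothesis
applies to $z_1$.
\end{proof}

\para{Edges and flows.}
We subdivide each transition into \emph{edges} labelled by the empty word, by a
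power of a looped vertex, or by an unlooped vertex. An edge may be traversed
backwards, with the barred label. This does not change the answer. Indeed, if a
run of value $1$ traverses an edge and immediately returns along it, we may
delete these two steps; Proposition~\ref{prop:undo} justifies this when they read
$\bar bb$. A run between original states with no such returns is a run of the
original system.

From now on, $Q$ and $E$ are the sets of states and edges after the subdivision,
and $n=|Q|$. An edge is a \emph{$u$-edge} if its label comes from the node $u$;
edges with the empty label are $o$-edges. A \emph{flow} is a vector $f\in\Z^E$.
Its \emph{boundary} $\partial f\in\Z^Q$ is defined linearly, by $\partial e=q-p$
for an edge $e$ from $p$ to $q$. For an integer node $u$, the vector
$\ex_u(f)\in\Z^{V(u)}$ is the sum of the labels of the $u$-edges $e$, each taken
$f(e)$ times. For an equivalence $\approx$ on $Q$ and $\alpha,\alpha'\in\Z^Q$, we
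write $\alpha\equiv\alpha'\pmod\approx$ if $\alpha-\alpha'$ sums to zero on every
class.

\subsection{The algorithm}\label{sec:alg}

A \emph{family} assigns an equivalence $\approx_u$ on $Q$ to each integer node
$u$, in such a way that
\begin{itemize}
\item the two ends of every $u$-edge are $\approx_u$-equivalent, and
\item ${\approx_u}\subseteq{\approx_w}$ whenever $w$ is an integer child of $u$.
\end{itemize}
One example is the \emph{true family}, where $p\approx_uq$ means that some run
from $p$ to $q$ has its value in $Z_u$. A family is \emph{sound} if it is
contained in the true one. The following notions refer to an arbitrary family.

\begin{defi}[\textbf{Access sets and lattices of counter nodes}]\label{def:counter}
Let $\ell$ be a counter node with parent $u$. The undirected graph $G_\ell$ has
the \emph{configurations} $(p,y)\in Q\times\N^{V(\ell)}$ as its vertices. Each
$\ell$-edge from $p$ to $q$ with label $b$ joins $(p,y)$ to $(q,y+\mathbf 1_b)$,
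where $\mathbf 1_b$ is the unit vector of $b$. If $p\approx_uq$, then a
\emph{jump} joins $(p,y)$ to $(q,y)$. The \emph{flow of a walk} counts its
forward minus its backward uses of each $\ell$-edge.

By $\Acc_\ell(p)$ we denote the set of states that occur in the connected
component of $(p,\mathbf0)$. By $\Lambda_\ell(p)$ we denote the lattice of flows
of closed walks from $(p,\mathbf0)$.
\end{defi}

\begin{defi}[\textbf{Access sets and lattices of integer nodes}]\label{def:integer}
We proceed from the leaves upwards. For an integer node $u$, let $\Acc_u(p)$ be
the least set that contains $p$ and, together with any state $r$, contains the
$\approx_u$-class of $r$ and the sets $\Acc_w(r)$ for all children $w$ of $u$.
Let $\Phi_u(p)\subseteq\Z^E$ be the lattice generated by
\begin{itemize}
\item the $u$-edges whose ends are in $\Acc_u(p)$, and
\item the lattices $\Lambda_w(r)$, for children $w$ of $u$ and $r\in\Acc_u(p)$.
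\end{itemize}
If $u$ has a parent $v$, we put
\[
 \Lambda_u(p)=\{f\in\Phi_u(p)\mid \ex_u(f)=\mathbf0,\ \
 \partial f\equiv\mathbf 0\!\!\pmod{\approx_v}\}.
\]
\end{defi}

For an integer node $u$, the lattices $\Phi_u(p)$ and $\Lambda_u(p)$ depend on
$p$ only through $\Acc_u(p)$. If $q\in\Acc_u(p)$, then
$\Acc_u(q)\subseteq\Acc_u(p)$ and $\Phi_u(q)\subseteq\Phi_u(p)$. Moreover, by
inspecting the generators and using induction, we see that
\begin{equation}\label{eq:support}
 \text{for $f\in\Phi_u(p)$, the vector $\partial f$ is supported in $\Acc_u(p)$,
 and }\ \partial f\equiv\mathbf0\!\!\pmod{\approx_u}.
\end{equation}

\begin{defi}[\textbf{Linked states}]
Let $w$ be a child of $u$. States $p,q$ are \emph{linked through $w$} if either
\begin{itemize}
\item $w$ is a counter node, and $(p,\mathbf0)$ and $(q,\mathbf0)$ are connected
in $G_w$; or
\item $w$ is an integer node, and some $f\in\Phi_w(p)$ satisfies
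$\ex_w(f)=\mathbf0$ and $\partial f\equiv q-p\pmod{\approx_u}$.
\end{itemize}
A family is \emph{saturated} if $p\approx_uq$ whenever $p,q$ are linked through a
child of $u$.
\end{defi}

The algorithm starts with the least family. As long as some $p\not\approx_uq$ are
linked through a child of $u$, it passes to the least larger family with
$p\approx_uq$. At the end, it accepts if $s\approx_ot$. Its analysis rests on
three lemmas.

\begin{lem}[\textbf{Links are realized by runs}]\label{lem:sound}
If the family is sound and $p,q$ are linked through a child of $u$, then some run
from $p$ to $q$ has its value in $Z_u$.
\end{lem}

\begin{lem}[\textbf{Saturated families capture all runs}]\label{lem:complete}
If the family is saturated and some run from $s$ to $t$ has value $1$, then
$s\approx_ot$.
\end{lem}

\begin{lem}[\textbf{Small counter values suffice}]\label{lem:box}
Let $K=2\,((2k+4)n)^{(k+1)!}$, and let $G'_\ell$ be the subgraph of $G_\ell$
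induced by the configurations whose counters are all at most $K$.
\begin{enumerate}
\item For each walk from $(p,\mathbf0)$ to $(q,\mathbf0)$ in $G_\ell$, there is a
walk in $G'_\ell$ with the same ends and the same flow.
\item Each state of $\Acc_\ell(p)$ occurs in the component of $(p,\mathbf0)$ in
$G'_\ell$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By Lemma~\ref{lem:sound}, all the families computed are sound. The last one is
saturated, so the answer is correct by Lemma~\ref{lem:complete}. Each round
merges two classes of some $\approx_u$, and so there are polynomially many
rounds. It remains to test whether two states are linked.

The graph $G'_\ell$ has size $S^{O((k+2)!)}$. By Lemma~\ref{lem:box}, searching it
yields the sets $\Acc_\ell(p)$ and the links through $\ell$. The access sets of
integer nodes are then obtained as transitive closures. An integer circulation in
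a connected undirected graph is the signed edge count of a closed walk from any
prescribed vertex. Hence $\Lambda_\ell(p)$ is a linear image of the integer
solutions of the conservation equations on the component of $(p,\mathbf0)$ in
$G'_\ell$.

For fixed $k$, this description and Definition~\ref{def:integer} constitute a
lattice circuit of polynomial size. A link through an integer child $w$ of $u$ is
a membership question for the image of $\Phi_w(p)$ under the map that sends $f$
to $\ex_w(f)$ and the sums of $\partial f$ over the $\approx_u$-classes. This
proves (2).

For (1), we unfold the circuit into one system of linear equations. The system
for an integer node $u$ and an access set $C=\Acc_u(p)$ has unknowns for the
$u$-edges inside $C$, and the following subsystems with fresh unknowns:
\begin{itemize}
\item for each counter child $\ell$ and each $r\in C$, one copy of the system for
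$\Lambda_\ell(r)$;
\item for each integer child $w$ and each \emph{distinct} set of the form
$\Acc_w(r)$ with $r\in C$, one copy of the system for $\Lambda_w(r)$.
\end{itemize}

Let us count the copies belonging to a descendant $u_m$ of $u$, where
$u=u_0,u_1,\dots,u_m$ is the path leading to it. A copy is specified by a chain
of nonempty access sets $C=C_0\supseteq C_1\supseteq\dots\supseteq C_m$ of these
nodes. (For a counter node $u_m$, a state $r\in C_{m-1}$ takes the place of
$C_m$.) If there is no counter node below the integer node $u_i$, then, by
induction, the access sets of $u_i$ are the classes of the equivalence generated
by $\approx_{u_i}$ and by the access sets of its children. They are thus disjoint,
and $C_i$ is determined by $C_m$. At most $d$ of the nodes $u_1,\dots,u_{m-1}$
have a counter node below them. There are at most $n$ choices for each of their
sets, and at most $n$ for $C_m$. Hence $u_m$ has at most $n^{d+1}$ copies.

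Each test is therefore a system of linear equations of size $S^{O(d+(k+2)!)}$.
Binary exponents occur only as coefficients of the maps $\ex_u$. Solvability of
such systems over $\Z$ is decidable in polynomial time~\cite{CC82}.
\end{proof}

\subsection{Soundness}\label{sec:sound}

Fix a sound family. For an integer node $u$, let $L_u(p)$ be the set of elements
of $Z_u$ that are values of runs from $p$ to $p$. It is a subgroup of $Z_u$,
since runs can be reversed. For an integer child $w$ of $u$, we have
$L_w(p)\cap Z_u=L_u(p)$.

\begin{prop}[\textbf{Loops at accessible states are available}]\label{prop:acc}
If $u$ is an integer node and $q\in\Acc_u(p)$, then $L_u(q)\subseteq L_u(p)$.
\end{prop}
\begin{proof}
We claim that some run from $p$ to $q$ has a value $z$ in the submonoid generated
by $Z_u$ and $M_u$ such that $z\bar z=1$. This property is preserved by
concatenation, so it suffices to consider one closure step in the definition of
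$\Acc_u(p)$. For a step along $\approx_u$, it holds by soundness. For a step in an
integer child, it holds by induction. For a counter child $\ell$, take a walk
from $(p,\mathbf0)$ to some $(q,y)$ and replace its jumps by runs with values in
$Z_u$. The resulting value is an element of $Z_u$ times a product of increments,
as required.

Now follow this run, perform a loop with value $a\in L_u(q)$, and return along
the reversed run. As $a$ commutes with $z$, the total value is $za\bar z=a$.
\end{proof}

Choose a base state in each $\approx_u$-class, and let $\beta_u(q)\in Z_u$ be the
value of some run from the base state to $q$. Whenever $p\approx_uq$, there is
then a run from $p$ to $q$ with value $\beta_u(q)-\beta_u(p)$. We extend
$\beta_u$ linearly to $\Z^Q$.

Let $w$ be an integer child of $u$. We observe that
\begin{equation}\label{eq:compare}
 \beta_w(\alpha)-\beta_u(\alpha)\in L_w(r)
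 \quad\text{if $\alpha$ is supported in $\Acc_w(r)$ and }
 \alpha\equiv\mathbf0\!\!\pmod{\approx_u}.
\end{equation}
Indeed, $\alpha$ is an integer combination of differences $q'-q$ with
$q\approx_uq'$ and $q,q'\in\Acc_w(r)$. For such a difference, the runs from $q$
to $q'$ given by $\beta_w$ and $\beta_u$ combine into a loop at $q$, and
Proposition~\ref{prop:acc} applies.

\begin{prop}[\textbf{Flows agree with runs up to loops}]\label{prop:agree}
For every integer node $u$ and every $f\in\Phi_u(p)$, we have
$\ex_u(f)-\beta_u(\partial f)\in L_u(p)$.
\end{prop}
\begin{proof}
We use induction from the leaves upwards. By linearity, it suffices to treat the
generators of $\Phi_u(p)$. By Proposition~\ref{prop:acc}, it suffices to show
membership in $L_u(r)$ for some $r\in\Acc_u(p)$.

If $f$ is a $u$-edge from $r$, the expression is the value of the loop that
follows the edge and returns to $r$ along the run given by $\beta_u$. The other
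generators use no $u$-edges, so for them $\ex_u(f)=\mathbf0$.

Let $f\in\Lambda_\ell(r)$ for a counter child $\ell$. In a closed walk with flow
$f$, the differences $q'-q$ over all jumps from $q$ to $q'$ sum to $-\partial f$.
Replace each jump by the run given by $\beta_u$. The letters of $\ell$ commute
with $Z_u$ and multiply to $1$, so we obtain a loop at $r$ with value
$-\beta_u(\partial f)$.

Let $f\in\Lambda_w(r)$ for an integer child $w$. Since $\ex_w(f)=\mathbf0$, the
induction hypothesis gives $\beta_w(\partial f)\in L_w(r)$.
By~\eqref{eq:support} and~\eqref{eq:compare}, we get
$\beta_u(\partial f)\in L_w(r)\cap Z_u=L_u(r)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sound}]
For a counter child, we replace the jumps of the connecting walk by runs with
values in $Z_u$.

Let $w$ be an integer child, and let $f$ witness the link.
By~\eqref{eq:support} and ${\approx_u}\subseteq{\approx_w}$, we have
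$p\approx_wq$. Hence $\alpha=\partial f-(q-p)$ satisfies the assumptions
of~\eqref{eq:compare}, with $r=p$. Proposition~\ref{prop:agree} gives
$\beta_w(\partial f)\in L_w(p)$, and thus
\[
 \beta_w(q)-\beta_w(p)=\beta_w(\partial f)-\beta_w(\alpha)\ \in\
 -\beta_u(\alpha)+L_w(p).
\]
The left-hand side is the value of a run from $p$ to $q$. Preceding this run by a
suitable loop at $p$, we obtain the value $-\beta_u(\alpha)\in Z_u$.
\end{proof}

\subsection{Completeness}\label{sec:complete}

Fix a saturated family.

\begin{defi}[\textbf{Certified runs}]
A run from $p$ to $q$ is \emph{certified at} an integer node $u$ if its value $a$
lies in $Z_u$, we have $p\approx_uq$, and there are flows $g_v\in\Phi_v(p)$, for
$v\in\pth(u)$, with the following properties. For each $v\in\pth(u)$, with parent
$v^-$,
\[
 \ex_v(g_v)=a|_{V(v)}
 \qquad\text{and}\qquad
 \sum_{v'\in\pth(u)\smallsetminus\pth(v^-)}\partial g_{v'}\ \equiv\ q-p
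 \pmod{\approx_{v^-}}.
\]
\end{defi}

\begin{prop}[\textbf{Closure properties of certified runs}]\label{prop:cert}
Let $u$ be an integer node.
\begin{enumerate}
\item A traversal of a $u$-edge is certified at $u$.
\item A concatenation of two runs certified at $u$ is certified at $u$.
\item A run certified at $u$ is certified at every integer child $w$ of $u$.
\item A run certified at an integer child $w$ of $u$, with value in $Z_u$, is
certified at $u$.
\item Let $\ell$ be a counter child of $u$. Suppose that a run is a concatenation
of runs certified at $u$ and of traversals of $\ell$-edges, and that the labels
of these traversals multiply to $1$. Then it is certified at $u$.
\end{enumerate}
\end{prop}
\begin{proof}
Let the run lead from $p$ to $q$. If $u=o$, there are no flows to specify at $u$,
and the instructions about $g_u$ are to be ignored.

(1) Take $g_u=\pm e$ for the traversed edge $e$, and let the other flows be zero.

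(2) Add the corresponding flows. The intermediate state $r$ satisfies
$r\in\Acc_u(p)\subseteq\Acc_v(p)$, and so $\Phi_v(r)\subseteq\Phi_v(p)$, for each
$v\in\pth(u)$.

(3) Take $g_w=\mathbf0$. The new congruence holds because $p\approx_uq$.

(4) The flow $g_w$ shows that $p,q$ are linked through $w$. By saturation,
$p\approx_uq$. Hence $g_w\in\Lambda_w(p)\subseteq\Phi_u(p)$, and we replace $g_u$
by $g_u+g_w$.

(5) Let the certified subruns lead from $p_j$ to $q_j$. Reading them as jumps, we
obtain a walk from $(p,\mathbf0)$ to $(q,\mathbf0)$ in $G_\ell$. By saturation,
$p\approx_uq$. One more jump closes the walk, so its flow $f$ belongs to
$\Lambda_\ell(p)\subseteq\Phi_u(p)$. Each $p_j$ lies in $\Acc_\ell(p)$, and hence
in $\Acc_v(p)$ for all $v\in\pth(u)$. Let $g_v$ be the sum of the corresponding
flows of the subruns, and add $f$ to $g_u$. The congruences follow from
$\partial f+\sum_j(q_j-p_j)=q-p$.
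\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:complete}]
We may assume that the run is nonempty. We cut it into \emph{pieces} of two
kinds. A \emph{counter piece} is one traversal of an $\ell$-edge, for a counter
node $\ell$, and its \emph{type} is $\ell$. An \emph{integer piece} is a subrun
certified at some integer node. Its \emph{type} is the deepest node on which its
value has a nonzero coordinate, or $o$ if there is none. By
Proposition~\ref{prop:cert}(4), an integer piece is certified at its type.

Such a cutting exists by Proposition~\ref{prop:cert}(1). We choose one with the
fewest pieces. By a \emph{segment}, we mean a sequence of consecutive pieces.
Proposition~\ref{prop:cert}(2), (3) and (5) then imply the following.
\begin{enumerate}
\item[(i)] Two consecutive integer pieces have distinct and incomparable types.
\item[(ii)] Suppose that a segment contains a piece of a counter type $\ell$, and
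that each of its types is $\ell$ or an ancestor of $\ell$. Then the labels of its
counter pieces do not multiply to $1$.
\end{enumerate}

We prove a claim about integer nodes $u$, from the leaves upwards. \emph{If each
type in a segment is $u$, an ancestor of $u$, or a descendant of $u$, and some
type is strictly below $u$, then the retraction onto $F_u$ sends the value of the
segment to an element other than $1$.}

The pieces whose types are not strictly below $u$ are sent to $1$. Disregarding
them, group the other pieces into maximal blocks whose types lie in the subtree
of the same child $w$ of $u$. The image of a block lies in $M_w$. By (F1), it
suffices to show that this image is not $1$. Consider the segment that extends
from the first to the last piece of the block. If $w$ is a counter node, we apply
(ii). If $w$ is an integer node and the segment has a type strictly below $w$, we
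apply the claim for $w$. Otherwise, each type in the segment is $w$ or an
ancestor of $w$. By (i), the segment is then a single piece of type $w$, and its
value has a nonzero coordinate in $V(w)$. This proves the claim.

The whole run has value $1$ in $F_o=\MG$. By the claim, all its pieces have type
$o$. By (i), there is only one piece. The run is thus certified at $o$, and so
$s\approx_ot$.
\end{proof}

\section{Bounds on Counter Values}\label{sec:box}

In this section, we prove Lemma~\ref{lem:box}. We use the Steinitz lemma in the
following form~\cite{GS80}: if finitely many vectors in $\mathbb R^k$ have
maximum norm at most $\rho$ and sum to zero, then they can be ordered so that all
partial sums have maximum norm at most $k\rho$.

\para{Small and large counters.}
Define
\[
 \lambda_0=1,\qquad \mu_i=n\lambda_i^{\,i},\qquad \lambda_{i+1}=(2k+4)\mu_i.
\]
These sequences are nondecreasing, and $\lambda_i\leq((2k+4)n)^{i!}$ by
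induction. In particular, $2\lambda_{k+1}\leq K$.

Let $X$ be the component of $(p,\mathbf0)$ in $G_\ell$. Call a set $I$ of
counters \emph{small} if, throughout $X$, all counters in $I$ are below
$\lambda_{|I|}$. The empty set is small. Fix a small set $I$ of maximum
cardinality, and let $J$ be the set of the remaining counters.

\begin{prop}[\textbf{All remaining counters can be made large}]\label{prop:pump}
From every $(r,\mathbf0)\in X$, a walk of length at most $k\mu_k$ leads to a
configuration in which all counters of $J$ are at least $\lambda_{|I|+1}$.
\end{prop}
\begin{proof}
We extend the walk in stages. We maintain a set $I'\supseteq I$ such that all
counters outside $I'$ are currently at least $\lambda_{|I'|+1}$. Initially, $I'$
contains all counters, and we are done when $I'=I$.

Let $i=|I'|>|I|$. As $I'$ is not small, some walk from the current configuration
brings a counter of $I'$ to at least $\lambda_i$. Ignore the counters outside
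$I'$, and take a shortest such walk in the resulting configuration graph. It has
at most $n\lambda_i^{\,i}=\mu_i$ steps. The ignored counters are at least
$\lambda_{i+1}\geq\mu_i+\lambda_i$, so the walk can be performed in $G_\ell$, and
it leaves them at least $\lambda_i$. At its end, some counter of $I'$ is at least
$\lambda_i\geq\lambda_{|I|}$. This counter is not in $I$, and we remove it from
$I'$. There are at most $k$ stages.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:box}]
Put $\mu=\mu_{|I|}$. Let $Y$ be the multigraph obtained from the configurations
and steps of $X$ by forgetting the counters in $J$. It is connected and has at
most $\mu$ vertices. A walk in $Y$ lifts to $G_\ell$ from any configuration that
projects to its start, provided that the counters in $J$ stay nonnegative. Let
$\pi$ be a walk from $(p,\mathbf0)$ to a configuration $c$, as given by
Proposition~\ref{prop:pump}. The counters of $J$ in $c$ lie between $(2k+4)\mu$
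and $k\mu_k$.

For (2), follow $\pi$ and then lift a simple path in $Y$ that leads to the
required state. This walk stays in $G'_\ell$.

For (1), let $\tau$ be a walk from $(p,\mathbf0)$ to $(q,\mathbf0)$. Let $\pi'$ be
a walk from $(q,\mathbf0)$ to a configuration $c'$, again given by
Proposition~\ref{prop:pump}. Both $\pi$ and $\pi'$ stay in $G'_\ell$. It thus
suffices to replace the walk $\pi^{-1}\tau\pi'$ from $c$ to $c'$ by a walk in
$G'_\ell$ with the same ends and flow.

Project this walk to $Y$ and erase cycles one at a time. We obtain a simple path
$\sigma$ and cycles $\gamma_1,\dots,\gamma_m$, all of length at most $\mu$, whose
flows sum to the flow of the walk. Extend each $\gamma_j$ to a closed walk from
the projection of $c$, by following a simple path to it and returning along the
same path. This preserves its flow, and the length becomes at most $3\mu$.

Let $z_j$ and $z_\sigma$ be the effects of $\gamma_j$ and $\sigma$ on the counters
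in $J$. They have norm at most $\mu$. Identifying $c,c'$ with their restrictions
to $J$, we have $z:=\sum_jz_j=c'-c-z_\sigma$. If $m>0$, order the cycles by
applying the Steinitz lemma to the vectors $z_j-z/m$, whose norms are at most
$2\mu$. After $i$ of the extended cycles, the counters in $J$ are within distance
$2k\mu$ of
\[
 c+\tfrac im z=\bigl(1-\tfrac im\bigr)c+\tfrac im c'-\tfrac im z_\sigma .
\]
Perform the extended cycles in this order, and then $\sigma$. Throughout, the
counters in $J$ are within distance $(2k+4)\mu$ of the line segment from $c$ to
$c'$. They thus stay nonnegative and at most
$k\mu_k+(2k+4)\mu\leq2\lambda_{k+1}\leq K$. The counters in $I$ stay below
$\lambda_{|I|}\leq K$. The walk therefore lifts to $G'_\ell$, ends in $c'$, and has
the required flow.
\end{proof}

\section{coNP-hardness (Proof of Theorem~\ref{thm:lower})}\label{sec:hard}

We first reduce the tautology problem for formulas in disjunctive normal form to
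$\LC$. We then simulate lattice circuits over the graphs $\Gamma_h$ of
Example~\ref{exa:gamma}.

\begin{lem}[\textbf{Tautology reduces to lattice circuits}]\label{lem:taut}
The problem $\LC$ is coNP-hard.
\end{lem}
\begin{proof}
Let $\varphi$ be a formula in disjunctive normal form with $m\geq1$ variables.
Let $p_1,\dots,p_m$ be the first $m$ primes, and put $P=p_1\cdots p_m$ and
$c=2P$. We identify a divisor $\delta$ of $P$ with the assignment in which the
$i$th variable is true if and only if $p_i\mid\delta$. Let $\psi_\delta$ be the
value at $c$ of the $\delta$th cyclotomic polynomial. Then
$c^e-1=\prod_{\delta\mid e}\psi_\delta$ for $e\mid P$, and $\psi_\delta>1$ since
$c\geq4$.

The numbers $\psi_\delta$ are pairwise coprime. Indeed, a prime dividing $c^P-1$
does not divide $P$. Modulo such a prime, the polynomial $X^P-1$ has no multiple
roots, so $c$ is a root of only one of its cyclotomic factors.

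For a formula $\chi$, let $U_\chi\subseteq\Z$ be generated by the product of the
$\psi_\delta$ over the assignments $\delta$ that falsify $\chi$. By coprimality,
\[
 U_{\chi\wedge\chi'}=U_\chi\cap U_{\chi'},\qquad
 U_{\chi\vee\chi'}=U_\chi+U_{\chi'},
\]
and $\varphi$ is a tautology if and only if $1\in U_\varphi$. It remains to give
small circuits for the literals.

Let $T_a=\{(z,az)\mid z\in\Z\}$. Each of $T_2,T_{p_1},\dots,T_{p_m}$ is defined by
one gate. A further gate gives
\[
 T_{aa'}=\{(y_1,y_3)\mid(y_1,y_2)\in T_a,\ (y_2,y_3)\in T_{a'}\}.
\]
We thus obtain $T_c$ and, by repeated squaring, $T_{c^e}$ for any $e\leq P$, with
polynomially many gates. We also obtain
$(c^e-1)\Z=\{y_2-y_1\mid(y_1,y_2)\in T_{c^e}\}$. With $e=P/p_i$, this is the
lattice of the $i$th variable. The lattice of its negation is
\[
 \tfrac{c^P-1}{c^e-1}\,\Z
 =\{y_1\mid (y_1,y_2)\in T_{c^e},\ y_2-y_1\in(c^P-1)\Z\}.\qedhere
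\]
\end{proof}

\begin{prop}[\textbf{Unavoidable graphs}]\label{prop:unavoid}
A hereditary class $\cG\subseteq\SC$ of unbounded counter depth contains one of
the two variants of $\Gamma_h$ for all $h$, with the variant independent of $h$.
\end{prop}
\begin{proof}
Given $h$, take a graph in $\cG$ with an unlooped vertex $b$ and looped
neighbours $x_1,\dots,x_{2h+1}$ such that
$N[x_1]\supsetneq\dots\supsetneq N[x_{2h+1}]\supseteq N[b]$. Choose
$s_i\in N[x_i]\smallsetminus N[x_{i+1}]$ for $i\leq2h$. Then $s_i$ differs from
$b$ and all the $x_j$, it is not adjacent to $b$, and it is adjacent to $x_j$
exactly for $j\leq i$.

The sets $N[s_j]$ and $N[x_j]$ are comparable, and $x_{j+1}$ lies only in the
second. Hence $N[s_j]\subseteq N[x_j]\subseteq N[x_{i+1}]$ for $i<j$, and so
$s_i$ and $s_j$ are distinct and nonadjacent. For some $h$ of the indices, the
$s_i$ are all looped or all unlooped. The corresponding vertices $x_i,s_i$,
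together with $b$, induce a variant of $\Gamma_h$. One variant occurs for
infinitely many $h$, and hence for all $h$.
\end{proof}

\para{Call systems.}
We fix the variant, and identify the group generated by $x_1,\dots,x_h$ with
$\Z^h$. By $\Z^{\leq i}$ we denote its subgroup generated by $x_1,\dots,x_i$.

A \emph{call system} is a bidirected system over $\Gamma_h$ with two kinds of
transitions, and their opposites. A \emph{loop} at a state is labelled by a
vector of $\Z^h$. A \emph{call} with \emph{cut} $i$ leads from one state to
another and is labelled by $bs_i$. We require that the calls form an acyclic
graph and have pairwise distinct cuts. The lattices $\Omega(q)\subseteq\Z^h$ are
then defined recursively by
\[
 \Omega(q)=\langle\text{labels of the loops at }q\rangle\ +
 \sum_{\text{calls from $q$ to $q'$ with cut $i$}}
 \bigl(\Omega(q')\cap\Z^{\leq i}\bigr).
\]

\begin{prop}[\textbf{Calls are one-way}]\label{prop:calls}
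Every run from $q$ with value in $\Z^h$ ends in $q$, and the set of values of
these runs is $\Omega(q)$.
\end{prop}
\begin{proof}
Every element of $\Omega(q)$ is such a value, by induction, since
$bs_iz\bar s_i\bar b=z$ for $z\in\Z^{\leq i}$.

For the converse, we allow loops at each state $q'$ with any label in
$\Omega(q')$, and use induction on the number of traversals of calls. If there
are none, the claim is clear. Otherwise, some call is traversed backwards, since
the exponent sum of $b$ is zero. Consider the prefix of the run that ends with
the first backward traversal. Its value has a right inverse, and so does its
image under any retraction. Retracting to $b$ shows that the prefix also contains
a forward traversal. Its label thus has the form
\[
 y\cdot bs_i\cdot z\cdot\bar s_{j}\bar b .
\]
Here $bs_i$ is the last forward traversal, say from $q_1$ to $q_2$, we have
$z\in\Omega(q_2)$, and $y$ contains neither $\bar b$ nor any letter $\bar s_l$.

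Retract to $b,s_1,\dots,s_h$, whose monoid is the free product of their
individual monoids. The image of $yb$ ends with a positive power of $b$. If
$i\neq j$, the image of the prefix therefore ends with the syllables
$s_i,\bar s_j,\bar b$, contrary to (F2). Hence $i=j$. As the cuts are distinct,
the run returns to $q_1$.

For $l>i$, retract to $x_l,b,s_i$. Their monoid is the free product of
$\Z\times\B$ and the monoid of $s_i$, and the image of $yb$ ends with a syllable
from $\Z\times\B$. If $z(l)\neq0$, the image of the prefix ends with the syllables
$s_i,x_l^{z(l)},\bar s_i,\bar b$, again contrary to (F2). Hence
$z\in\Omega(q_2)\cap\Z^{\leq i}\subseteq\Omega(q_1)$. We replace the subrun
labelled $bs_iz\bar s_i\bar b$ by a loop at $q_1$ labelled $z$, and apply the
induction hypothesis.
\end{proof}

Together with Lemma~\ref{lem:taut} and Proposition~\ref{prop:unavoid}, the next
lemma proves Theorem~\ref{thm:lower}.

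\begin{lem}[\textbf{Lattice circuits reduce to bidirected reachability}]
For either variant, $\LC$ is polynomial-time many-one reducible to
$\BR(\{\Gamma_h\mid h\geq1\})$.
\end{lem}
\begin{proof}
Consider a circuit $R_0,\dots,R_r$ and a vector $a$. Each $R_j$ receives a block
$I_j$ of coordinates, of the dimension of its ambient space. Each condition
$A_\alpha y\in R_{i_\alpha}$ in its gate~\eqref{eq:gate} receives a block
$I_{j,\alpha}$ of the same size as $I_{i_\alpha}$. Let $J_j$ be the union of the
blocks $I_{j,\alpha}$, with $J_0=\emptyset$. We arrange the coordinates
$1,\dots,h$ in the order
\[
 I_r,\ J_r,\ I_{r-1},\ J_{r-1},\ \dots,\ I_0,\ J_0 .
\]
After each of these sets, we insert a \emph{gap} of unused coordinates. The gaps
are long enough for all the calls below to have distinct cuts.

The call system has states $q_j$ and $q_{j,\alpha}$, where $q_0$ has no loops and
makes no calls.
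\begin{itemize}
\item The state $q_{j,\alpha}$ calls $q_{i_\alpha}$, with a cut in the gap after
$I_{i_\alpha}$. For each coordinate of $I_{j,\alpha}$, it has a loop with $1$ in
this coordinate and $-1$ in the corresponding coordinate of $I_{i_\alpha}$.
\item The state $q_j$ calls each $q_{j,\alpha}$, with cuts in the gap after
$J_j$. For each unit vector $y$, it has a loop that equals $A_0y$ on $I_j$ and
$-A_\alpha y$ on each $I_{j,\alpha}$.
\end{itemize}

We show by induction on $j$ that $\Omega(q_j)$ is supported in $I_j\cup J_j$, and
that its vectors vanishing on $J_j$ are exactly those of $R_j$, placed on $I_j$.
This is clear for $j=0$. For $j>0$, the induction hypothesis shows that the call
from $q_{j,\alpha}$ contributes $R_{i_\alpha}$, placed on $I_{i_\alpha}$. The
vectors of $\Omega(q_{j,\alpha})$ that vanish on $I_{i_\alpha}$ thus form
$R_{i_\alpha}$, placed on $I_{j,\alpha}$. This is what the call from $q_j$ to
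$q_{j,\alpha}$ contributes, since $I_{i_\alpha}$ lies after its cut. Hence
$\Omega(q_j)$ consists of the vectors that equal $A_0y$ on $I_j$ and
$\rho_\alpha-A_\alpha y$ on each $I_{j,\alpha}$, for arbitrary $y$ and
$\rho_\alpha\in R_{i_\alpha}$. Comparison with~\eqref{eq:gate} completes the
induction.

Finally, add a new state $t$, a transition from $q_r$ to $t$ labelled by $-a$
placed on $I_r$, and its opposite. Any intermediate visit to $t$ can be removed
from a run without changing its value. By Proposition~\ref{prop:calls}, there is
thus a run from $q_r$ to $t$ with value $1$ if and only if $a\in R_r$. All labels
have polynomial length, since the circuit and $a$ are given in unary.
\end{proof}

\end{document}
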